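\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{hoved}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\op}{{\mathcal O}}
\newcommand{\gA}{{\mathcal A}}
\newcommand{\gB}{{\mathcal B}}
\newcommand{\gC}{{\mathcal C}}
\newcommand{\gE}{{\mathcal E}}
\newcommand{\gF}{{\mathcal F}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\gK}{{\mathcal K}}
\newcommand{\gM}{{\mathcal M}}
\newcommand{\gN}{{\mathcal N}}
\newcommand{\gP}{{\mathcal P}}
\newcommand{\gQ}{{\mathcal Q}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\gV}{{\mathcal V}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\te}{\otimes}
\newcommand{\pil}{\rightarrow}
\newcommand{\lpil}{\longrightarrow}
\newcommand{\avb}[1]{\xrightarrow{\;#1\;}}

\begin{document}

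\title{Monads of sums of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety and $L$ a globally generated line bundle on
$X$. Write $\op(t)=L^{\te t}$, and let $k\geq 1$ be the dimension of the image
of the morphism defined by $L$. The basic case is $X=\pr{k}$. A complex of
vector bundles
\[ \gA \avb{\alpha} \gB \avb{\beta} \gC \]
is called a monad if $\beta$ is surjective and $\alpha$ is injective as a map
of sheaves. Fl{\o}ystad \cite{Fl} determined the ranks for which $\pr{k}$
carries a monad $\op(-1)^a\pil\op^b\pil\op(1)^c$. We solve the corresponding
problem on every $X$ and for matrices of forms of any nonnegative degrees.
Consider monads
\begin{equation}\label{monad}
\bigoplus_{i=1}^a\op(a_i)\avb{\alpha}\bigoplus_{j=1}^b\op(b_j)
\avb{\beta}\bigoplus_{l=1}^c\op(c_l),
\end{equation}
where each sequence of twists is nonincreasing. We assume $c\geq1$ and, as we
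must, $b\geq a+c$. Put
\begin{gather*}
d_l=c_l-b_l\quad(1\leq l\leq c),\qquad e_i=b_{c+i}-a_i\quad(1\leq i\leq a),\\
d=\max_l d_l,\qquad D=\sum_l d_l,\qquad w=b-c-k+1,
\end{gather*}
and let $\sigma_m$ be the sum of the $m$ smallest of the numbers $e_i$.

\begin{hoved}
Suppose that all $d_l$ and all $e_i$ are nonnegative. Then a monad
\eqref{monad} exists on $X$ if and only if
\begin{equation}\label{cond}
\sigma_{w+j}\geq D+jd\qquad\text{for all } j\geq0 \text{ with } 0\leq w+j\leq a.
\end{equation}
These inequalities are necessary also without the hypothesis on the signs.
\end{hoved}

The hypothesis holds whenever no entry of the two matrices has negative
degree. If it holds and $d\geq1$, then \eqref{cond} forces $w\geq1$, since
otherwise we could take $j=-w$. When each matrix has a single degree, the
inequalities are linear in $j$, and only the first and the last matter.

\begin{cor}
Let $d,e\geq1$. A monad $\op(-e)^a\pil\op^b\pil\op(d)^c$ exists on $X$
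precisely in the following cases.
\begin{enumerate}
\item $b\geq a+c$, \ $(b-c-k+1)e\geq cd$ \ and \ $ae\geq(a+2c+k-1-b)d$.
\item $b\geq a+c+k$.
\end{enumerate}
\end{cor}

For $d=e=1$ and $X=\pr{k}$ this is Fl{\o}ystad's criterion. It was extended
to smooth quadrics by Costa and Mir\'o-Roig \cite{CM} and to hypersurfaces by
Jardim \cite{Ja}. Marchesi, Macias Marques and Soares \cite{MMS} proved it
when the image of $X$ is arithmetically Cohen--Macaulay, or is linearly normal
and lies on no quadric. These results concern linear monads, and the Corollary
shows that the conditions on $X$ can be dropped. On $\pr{1}$, short exact
sequences with arbitrary twists were studied in \cite{Sc}.

The closest nonlinear result known to us is due to Yang \cite{Ya}. Take $b$
forms of degree $d$ without common zeros on complex projective $k$-space.
Yang proves the sharp bound $b\geq kd+1$ when their linear syzygies generate
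the syzygy bundle at every point. The case $c=e=1$, $a=b-1$ of the Corollary
gives this bound in every characteristic, as soon as they generate it at one
point.

\medskip

Mixed degrees are useful even for linear complexes. As the case next to his
theorem, Fl{\o}ystad proposed the complexes
\begin{equation}\label{next}
\op(-1)^{n+r+1}\avb{\alpha}\op^{2n+r}\avb{\beta}\op(1)^n
\end{equation}
on $\pr{k}$ in which $\beta$ is surjective and $\alpha$, as a map to
$\ker\beta$, degenerates in codimension $2$. Their duals are linear
resolutions of ideal sheaves of locally Cohen--Macaulay subschemes of
codimension $2$. He conjectured that they exist exactly when
$n\leq\binom{r+3-k}{2}$, and he observed that this is true for $k=2$ and that
the bound is necessary for $k=3$. The Main Theorem, applied on $\pr{k-1}$ with
$e_i=i$, gives the necessity in all dimensions. We also show that the bound is
correct up to a factor $2$.

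\begin{thm}
Let $k\geq3$, $n\geq1$ and $s=r+3-k$. If a complex \eqref{next} exists, then
$s\geq2$ and $n\leq\binom{s}{2}$. It does exist if $s\geq2$ and $n\leq s^2/4$.
\end{thm}

We do not settle existence for $s^2/4<n\leq\binom{s}{2}$. (For $k=3$ in
characteristic zero, the upper end corresponds to the curves of Sammartano and
Schlesinger \cite{SS}.) Nor do we classify the monads \eqref{monad} with some
$d_l$ or $e_i$ negative. There \eqref{cond} is not sufficient, as one sees by
taking $a_1>b_1$ and $b$ large. Finally, Fl{\o}ystad's linear monads can be
chosen to degenerate in the expected codimension. For ample $L$ this passes to
$X$ by a finite pullback, but we make no such claim for general degrees.

\medskip

Section 1 builds the monads from a split one by elementary transformations
along a hyperplane. Section 2 derives the inequalities from a comparison of
Koszul complexes. Section 3 treats the complexes \eqref{next}.

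The ground field $K$ is algebraically closed, of any characteristic, and
varieties are integral.

\section{Existence}

Suitable sections of $L$ define a surjective morphism $X\pil\pr{k}$, and the
pullback of a monad along it is a monad. So we may take $X=\pr{k}$. Assume
\eqref{cond} and $d_l,e_i\geq0$. If $d=0$, then $\gC$ is a summand of $\gB$
and $\gA$ embeds in the complement. Hence we assume $d\geq1$, so that
$w\geq1$. Put $N=c+k-1$.

\begin{lemma}\label{kappa}
There are an integer $T\geq d$ and integers $0\leq\kappa_j\leq T$, for
$1\leq j\leq b$, such that
\[ \sum_j\kappa_j=NT,\qquad \kappa_l=T-d_l\ \ (l\leq c),\qquad
\kappa_{c+i}\leq e_i\ \ (i\leq a). \]
\end{lemma}

\begin{proof}
For $a<i\leq b-c$ let $e_i$ be a very large integer. The list now has $w+k-1$
members and satisfies $\sigma_{w+j}\geq D+jd$ for all $0\leq j\leq k-1$. Let
$e$ be its $w$-th smallest member, and put $T=\max(d,e)$. We claim that
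\[ \sum_i\min(e_i,T)\geq D+(k-1)T. \]
If $T=e$, the left side is $\sigma_w+(k-1)T$. If $T=d>e$, it is
$\sigma_{w+j}+(k-1-j)d$, where $w+j$ is the number of $e_i$ less than $d$. The
claim follows in both cases. Now choose $0\leq\kappa_{c+i}\leq\min(e_i,T)$
with sum $D+(k-1)T$.
\end{proof}

We define subsets $S_1,\ldots,S_T$ of $\{1,\ldots,b\}$, each with $N$
elements. Suppose that the sets before $S_t$ are chosen and that the numbers
\[ \kappa_j-\#\{t'<t\mid j\in S_{t'}\} \]
lie between $0$ and $T-t+1$. Their sum is $N(T-t+1)$. Call $j$ {\it full} at
step $t$ if its number is $T-t+1$, {\it empty} if it is $0$, and {\it free}
otherwise. At most $N$ indices are full, and at least $N$ are not empty. Let
$S_t$ consist of the full indices and as many of the largest free indices as
are needed. The assumption then holds for $t+1$.

Full indices stay full, empty ones stay empty, and $j$ lies in exactly
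$\kappa_j$ of the sets. Put $S_{T+1}=\{1,\ldots,c\}$, and for $0\leq t\leq T$
put
\[ b_j(t)=b_j-\#\{t'\leq t\mid j\in S_{t'}\},\qquad
\gB_t=\bigoplus_j\op(b_j(t)). \]

\begin{lemma}\label{order}
Let $1\leq t\leq T$.
\begin{enumerate}
\item If $i<j$, $i\notin S_t$ and $j\in S_t$, then $b_i(t)\geq b_j(t)$.
\item If $i\in S_{t+1}\setminus S_t$ and $j\in S_t\setminus S_{t+1}$, then
$i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. At each step $t'\leq t$ the index $i$ is not full and $j$ is not empty. So
$i\in S_{t'}$ implies $j\in S_{t'}$. Moreover $b_i\geq b_j$.

2. For $t=T$ we have $i\leq c<j$. For $t<T$ both indices are free at step $t$,
and $j$ was chosen while $i$ was not.
\end{proof}

Next we number the elements of $S_t$ as $j_1(t),\ldots,j_N(t)$, going down
from $t=T$. Start with $j_l(T+1)=l$ for $l\leq c$. If $j_\nu(t+1)$ belongs to
$S_t$, put $j_\nu(t)=j_\nu(t+1)$. Number the remaining elements of $S_t$ in
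any way. Say that $\nu$ {\it jumps} at $t$ if $j_\nu(t+1)$ is defined and does
not belong to $S_t$. In that case $j_\nu(t)\notin S_{t+1}$, and
$j_\nu(t)>j_\nu(t+1)$ by Lemma \ref{order}. For $\nu>c$ we have $j_\nu(T)>c$,
and hence $j_\nu(t)>c$ for all $t$. If $l\leq c$ jumps at all, let $t_l$ be
the largest $t$ at which it does. Then $j_l(t_l+1)=l\notin S_{t_l}$.

\begin{proof}[Proof of the existence part of the Main Theorem]
Let $H$ be the hyperplane $x_0=0$. For $t=T,\ldots,0$ we construct complexes
\[ \gA\avb{\alpha_t}\gB_t\avb{\beta_t}\gC(-t) \]
which are monads outside $H$, and such that the columns of $\beta_t$ with
index outside $S_{t+1}$ vanish on $H$.

By Lemma \ref{kappa}, the first $c$ summands of $\gB_T$ form $\gC(-T)$, and
$\gA$ embeds in the sum of the others. Let $\beta_T$ be the projection and
$\alpha_T$ such an embedding. Given $\beta_t$ with $t\geq1$, perform the
following column operations.
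\begin{itemize}
\item[a.] For each $\nu$ that jumps at $t$, add $y_{\nu,t}$ times column
$j_\nu(t+1)$ to column $j_\nu(t)$.
\item[b.] For each $l\leq c$ with $t_l=t$ and each $\nu>c$, add $z_{l,\nu}$
times column $l$ to column $j_\nu(t)$.
\end{itemize}
Here $y_{\nu,t}$ and $z_{l,\nu}$ are general forms of the appropriate degrees.
Each operation adds a multiple of a column $i\notin S_t$ to a column
$j\in S_t$ with $i<j$. So these degrees are nonnegative by Lemma \ref{order},
and the operations define an automorphism $\phi$ of $\gB_t$.

Let $\iota:\gB_t\pil\gB_{t-1}$ be the diagonal matrix with entries $x_0$ on
$S_t$ and $1$ elsewhere. Let $\iota':\gB_{t-1}\pil\gB_t(1)$ be the diagonal
matrix with entries $1$ on $S_t$ and $x_0$ elsewhere. Since $\iota'\iota=x_0$,
the maps
\[ \alpha_{t-1}=\iota\,\phi^{-1}\alpha_t,\qquad
\beta_{t-1}=\beta_t\,\phi\,\iota' \]
have the required properties.

We have $\gB_0=\gB$, so it remains to show that $\beta_0$ is surjective along
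$H$. Put $y_{\nu,t}=1$ if $\nu$ does not jump at $t$, and let
$Y_\nu=\prod_t y_{\nu,t}$. Let $v_1,\ldots,v_c$ be the standard unit vectors.
Following the columns through the operations, we find that on $H$ the column
$j_\nu(1)$ of $\beta_0$ equals
\[ Y_\nu v_\nu\quad\text{if }\nu\leq c,\qquad\qquad
\sum_l z_{l,\nu}\Big(\prod_{t<t_l}y_{\nu,t}\Big)v_l\quad\text{if }\nu>c. \]
The sum runs over those $l\leq c$ that jump.

Fix general forms $y_{\nu,t}$, and stratify $H$ according to which of the
$Y_\nu$ vanish. Consider a nonempty stratum on which $p$ of $Y_1,\ldots,Y_c$
and $q$ of the others vanish. Its dimension is at most $k-1-p-q$. If $p=0$,
then $\beta_0$ is surjective there. Otherwise take the $p$ rows $l$ with
$Y_l=0$, and the $k-1-q$ columns $j_\nu(1)$ with $\nu>c$ and $Y_\nu\neq0$. It
is enough that this submatrix has rank $p$. At a given point of the stratum it
runs linearly through all $p\times(k-1-q)$ matrices as the $z_{l,\nu}$ vary.
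So a drop in rank is a condition of codimension $k-p-q$ on the $z_{l,\nu}$.
This exceeds the dimension of the stratum, and for general $z_{l,\nu}$ the
rank drops nowhere.
\end{proof}

\noindent{\sl Note.} For $\op(-2)^3\pil\op^4\pil\op(3)$ on $\pr{2}$ the sets
are $\{3,4\}$, $\{2,4\}$, $\{2,3\}$, and
\[ \beta=(x_0^3,\ x_0Q,\ x_0Q'+y'Q,\ yQ') \]
with general quadrics $Q,Q'$ and linear forms $y,y'$. The existence of sets
$S_t$ with prescribed multiplicities $\kappa_j$ is familiar from preemptive
scheduling \cite{Mc}.

\section{Necessity of conditions}

Let a monad \eqref{monad} be given, with arbitrary twists, and put
$\gE=\ker\beta$. The argument needs a cohomology theory $H_+^i$ for vector
bundles in which
\begin{equation}\label{van}
H^i_+(\op(t))=0\quad\text{if } 0<i<k,\text{ or if } i=0\text{ and }t<0.
\end{equation}
On $\pr{k}$ ordinary cohomology will do. In general we proceed as follows.

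Let $X\pil X'$ be the Stein factorization of the morphism defined by $L$. Then
$L$ is the pullback of an ample line bundle whose powers have the same
sections, so the monad descends to $X'$. Thus we may assume that $L$ is ample
and $\dim X=k$. If $K$ has characteristic zero, spread everything out over a
finitely generated subring, and pass to the geometric fibre over a general
closed point. That fibre is integral of dimension $k$, the bundle $L$ stays
ample, $\beta$ stays surjective, and a maximal minor of $\alpha$ stays nonzero.
So we may assume that $K$ has positive characteristic.

We then have the following theorem of Hochster and Huneke \cite{HH}; see also
\cite{Bh}. {\it If $L$ is ample on a projective variety $X$ in positive
characteristic, $0<i<\dim X$ and $t\in{\bf Z}$, then there is a finite
surjective morphism $\pi:Y\pil X$ such that $\pi^*$ is zero on $H^i(X,L^t)$.}

Let $\Omega$ be an algebraic closure of the function field of $X$, and let
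$\op^+$ be the integral closure of $\op_X$ in $\Omega$. For a vector bundle
$\gF$ put
\[ H^i_+(\gF)=H^i(X,\gF\te\op^+). \]
This is the direct limit of the groups $H^i(Y,\pi^*\gF)$ over the
normalizations $Y$ of $X$ in finite subextensions of $\Omega$. Hence
\eqref{van} holds. Bounded exact complexes of vector bundles are locally split,
so they stay exact after tensoring with $\op^+$. We may therefore use long
exact sequences and hypercohomology as usual.

\begin{lemma}\label{wedge}
Let $t\in{\bf Z}$ and $0\leq q<k$.
\begin{enumerate}
\item $H^i_+(\wedge^q\gE^\vee(t))=0$ for $0<i<k-q$.
\item $H^0_+(\wedge^q\gB^\vee(t))\pil H^0_+(\wedge^q\gE^\vee(t))$ is
surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Dualizing the exact sequence
\[ 0\pil\wedge^q\gE\pil\wedge^q\gB\pil\wedge^{q-1}\gB\te\gC\pil\cdots
\pil\Sym^q\gC\pil0 \]
gives a resolution of $\wedge^q\gE^\vee$ of length $q$ by sums of powers of
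$L$. Both claims follow from \eqref{van}.
\end{proof}

Let $\gA'$ be the sum of $m$ of the summands of $\gA$. Put $\rho=b-c-m$ and
\[ \op(\delta)=\det\gB\te\det\gC^\vee\te\det\gA'^\vee
=\det\gE\te\det\gA'^\vee. \]
The product $\det\gA'\te\wedge^\rho\gE\pil\det\gE$ defines a section $\omega$
of $\wedge^\rho\gE^\vee(\delta)$. The next lemma is the main step. For $c=1$
and $\rho=0$ on $\pr{k}$, it says that the determinant of $\gA\pil\gE$ lies in
the $(k-1)$-st power of the ideal generated by the entries of $\beta$.

\begin{lemma}\label{lift}
Let $j\geq0$ with $\rho+j<k$, and let $f$ be a section of $(\Sym^j\gC)(t)$.
Then $f\te\omega$ lies in the image of
\[ H^0_+\big(\Sym^j\gB\te\wedge^\rho\gB^\vee(\delta+t)\big)\lpil
H^0_+\big(\Sym^j\gC\te\wedge^\rho\gE^\vee(\delta+t)\big). \]
\end{lemma}

\begin{proof}
Let $\gS=\Sym\gB$. A map of bundles $\gF\pil\gB$ has a Koszul complex
$\gK(\gF)=\wedge^\bullet\gF\te\gS$, which is a differential graded algebra.
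Let $\gK_{\leq\rho}(\gE)$ be the subcomplex of $\gK(\gE)$ in homological
degrees at most $\rho$. Multiplication is a map of complexes
\[ \gK(\gA')\te_\gS\gK_{\leq\rho}(\gE)\lpil\gK(\gE), \]
and both complexes have their top term in degree $b-c$.

Apply ${\mathcal H}om_\gS(-,\det\gE\te\gS)$, and place the duals of the top
terms in degree $0$. By self-duality the right side becomes $\gK(\gE)$ again.
The differentials raise the degree in $\gS$ by one, and the dual map preserves
it. Keeping only the part $\Sym^{j-i}\gB$ of $\gS$ in homological degree $i$,
we obtain a map of complexes $\gP_\bullet\pil\gQ_\bullet$ with terms
\begin{align*}
\gP_i&=\Sym^{j-i}\gB\te\wedge^i\gE,\\
\gQ_i&=\Sym^{j-i}\gB\te\bigoplus_{p+q=i}
\wedge^p\gA'\te\wedge^{\rho-q}\gE^\vee(\delta),
\end{align*}
where $0\leq i\leq j$ and $p,q\geq0$. In degree $0$ the map is
$\mathrm{id}\te\omega$.

Since $\gE$ is a subbundle of $\gB$, the complex $\gP_\bullet$ resolves
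$\Sym^j\gC$. The differential of $\gQ_\bullet$ has its entries in the ideal of
$\gS$ generated by $\gE$. So the natural map from $\gQ_0$ to
\[ \gG=\Sym^j\gC\te\wedge^\rho\gE^\vee(\delta) \]
vanishes on the image of $\gQ_1$. The composite
$\gP_\bullet\pil\gQ_\bullet\pil\gG$ induces $\mathrm{id}\te\omega$ on
$\Sym^j\gC$. Hence $f\te\omega$ comes from the hypercohomology group
${\bf H}^0_+(\gQ_\bullet(t))$.

For $1\leq i\leq j$ we have $i+\rho<k$, so $H^i_+(\gQ_i(t))=0$ by part 1 of
Lemma \ref{wedge}. Therefore ${\bf H}^0_+(\gQ_\bullet(t))$ is a quotient of
$H^0_+(\gQ_0(t))$. Part 2 of Lemma \ref{wedge} finishes the proof.
\end{proof}

\noindent{\sl Note.} Dualizing a comparison map of complexes is a standard
device in linkage \cite{PS}. Hypercohomology of symmetric powers of complexes
and self-duality are also the tools of \cite{Ya}, where $\gA\pil\gE$ is
surjective.

\medskip

The following lemma selects $\gA'$.

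\begin{lemma}\label{minor}
Let $M$ be a $(b-c)\times a$ matrix of rank $a$ over a field, and let
$0\leq m\leq a$. Then $M$ has a nonzero $m\times m$ minor whose set of rows $J$
and set of columns $I$ satisfy
\[ \sum_{i\in J}b_{c+i}-\sum_{i\in I}a_i\leq\sigma_m. \]
\end{lemma}

\begin{proof}
By adding to each column a combination of earlier ones, arrange that the last
nonzero entries of the columns lie in distinct rows $\tau(1),\ldots,\tau(a)$.
For any set $I_0$ of $m$ columns, the minor of the new matrix with rows
$J=\tau(I_0)$ and columns $I_0$ is nonzero. By multilinearity, $M$ has a
nonzero minor with rows $J$ and columns $I$, where
$\sum_Ia_i\geq\sum_{I_0}a_i$.

So it suffices to show that the sum of the $m$ smallest of the numbers
$b_{c+\tau(i)}-a_i$ is at most $\sigma_m$. If $i<i'$ and $\tau(i)>\tau(i')$,
interchange $\tau(i)$ and $\tau(i')$. This replaces two of the numbers by two
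that lie between them and have the same sum, so the sum of the $m$ smallest
does not decrease. We may thus assume that $\tau$ is increasing. Then
$\tau(i)\geq i$, and $b_{c+\tau(i)}-a_i\leq e_i$.
\end{proof}

\begin{proof}[Proof of the necessity part of the Main Theorem]
Fix $j$ as in \eqref{cond}, and let $m=w+j$. Then $\rho=b-c-m\geq0$ and
$\rho+j=k-1$. Trivialize $L$ at the generic point, so that $\alpha$ and $\beta$
become matrices over $\Omega$. Let $u_1,\ldots,u_b$ and $v_1,\ldots,v_c$ be the
standard bases of $\Omega^b$ and $\Omega^c$.

The kernel of $\beta$ meets the span of $u_1,\ldots,u_{c+i}$ in dimension at
least $i$. So it has a basis $\epsilon_1,\ldots,\epsilon_{b-c}$ with
\[ \epsilon_i\in\langle u_1,\ldots,u_{c+i}\rangle. \]
Apply Lemma \ref{minor} to the matrix of $\alpha$ in this basis. Let
$\gA'=\bigoplus_{i\in I}\op(a_i)$, let $R$ be the complement of $J$ in
$\{1,\ldots,b-c\}$, and let $\epsilon=\bigwedge_{i\in R}\epsilon_i$. Then
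$\omega(\epsilon)\neq0$.

Choose $l$ with $d_l=d$. The first $l-1$ columns of $\beta$ cannot span all of
$v_1,\ldots,v_l$. So there is a linear form $\lambda$ on $\Omega^c$ that
vanishes on these columns, with $\lambda(v_{l'})\neq0$ for some $l'\leq l$.
Apply Lemma \ref{lift} to $f=v_{l'}^j$ and $t=-jc_{l'}$. The lift of
$f\te\omega$ is a sum of terms
\[ F\cdot u_{p_1}\cdots u_{p_j}\te u_{q_1}^*\wedge\cdots\wedge u_{q_\rho}^*, \]
where $F\in H^0_+(\op(g))$ and
\[ g=\delta-jc_{l'}+(b_{p_1}+\cdots+b_{p_j})-(b_{q_1}+\cdots+b_{q_\rho}). \]

Evaluate the symmetric factor at $\lambda\beta$ and the exterior factor at
$\epsilon$. The total is $\lambda(v_{l'})^j\omega(\epsilon)\neq0$, so some term
has a nonzero value. In that term all $p_\nu\geq l$. Moreover the $q_\nu$ can
be matched with the elements $i$ of $R$ so that $q_\nu\leq c+i$. Finally
$g\geq0$ by \eqref{van}. Since the twists are nonincreasing, we get
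\begin{align*}
0\leq g&\leq\delta-jc_l+jb_l-\sum_{i\in R}b_{c+i}\\
&=\sum_{i\in J}b_{c+i}-\sum_{i\in I}a_i-D-jd\ \leq\ \sigma_{w+j}-D-jd.
\qedhere
\end{align*}
\end{proof}

\section{Degeneration in codimension two}

In this section $X=\pr{k}$ with $k\geq3$, and $s=r+3-k$.

\begin{proof}[Proof of the necessity part of the Theorem]
Given \eqref{next}, choose a line $\ell$ that misses the degeneracy locus of
$\alpha$, and coordinates with $(1:0:\cdots:0)\in\ell$. The complex is exact in
the middle at each point of $\ell$. In suitable bases we therefore have
\[ \beta=\begin{pmatrix}x_0I_n+P&Q\end{pmatrix},\qquad
\alpha=\begin{pmatrix}Q'&v'\\x_0I_{n+r}+U&v\end{pmatrix}. \]
Here $P,Q,Q',U$ and the columns $v,v'$ are linear in $x_1,\ldots,x_k$. The
equation $\beta\alpha=0$ says that
\[ Q'=-Q,\qquad v'=0,\qquad QU=PQ,\qquad Qv=0. \]
Hence the columns $v,Uv,\ldots,U^{r-1}v$ define a complex
\begin{equation}\label{down}
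\op(-1)\oplus\op(-2)\oplus\cdots\oplus\op(-r)\lpil\op^{n+r}\avb{Q}\op(1)^n
\end{equation}
on $\pr{k-1}$. We show that it is a monad.

Evaluate the matrices at a nonzero vector $z\in K^k$. The row vectors $\xi$
with $\xi Q=0$ form a space that is stable under $P$. If this space were
nonzero, it would contain an eigenvector of $P$, and $\beta$ would fail to be
surjective at some point $(x_0:z)$. So $Q$ is surjective everywhere, and in
particular $r\geq0$.

Now let $z$ be the direction of $\ell$. The space $W=\ker Q$ has dimension $r$,
contains $v$, and is stable under $U$. For $y\in W$ the vector $(0,y)$ lies in
the kernel of $\beta$ at $(x_0:z)$, and hence in the image of $\alpha$. This
means that
\[ W=(x_0+U)W+Kv\qquad\text{for all }x_0\in K. \]
So $U$ has no eigenvalue on $W/K[U]v$, and this quotient is zero. Thus
$v,Uv,\ldots,U^{r-1}v$ is a basis of $W$, and \eqref{down} is a monad.

For this monad $e_i=i$, $d=1$, $D=n$ and $w=r-(k-1)+1=s-1\leq r$. The Main
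Theorem gives $w\geq1$ and
\[ n\leq1+2+\cdots+w=\binom{s}{2}.\qedhere \]
\end{proof}

The construction uses bundles on $\pr{1}$, as Fl{\o}ystad's band matrices do
implicitly. Assume $s\geq2$ and $1\leq n\leq s^2/4$. Put
$\tau=\lfloor s/2\rfloor$ and $h=\lceil n/\tau\rceil$. Then $h\leq s-\tau$, so
\begin{equation}\label{room}
r-\tau-h\geq k-3\geq0.
\end{equation}
A bundle on $\pr{1}$ is balanced if the degrees of its summands differ by at
most one. Let $\gM$ and $\gM'$ be the balanced bundles of ranks $\tau$ and
$\tau+1$ with
\[ \chi(\gM)=n,\qquad\chi(\gM')=n+r-\tau. \]
The largest summand of $\gM$ is $\op(h-1)$. By \eqref{room}, the summands of
$\gM'$ can be ordered so that their degrees are at least those of the balanced
bundle $\gM\oplus\op(h-1)$. In particular $H^1(\gM)=H^1(\gM')=0$.

\begin{lemma}\label{line}
In $\Hom(\gM,\gM')$ the following hold.
\begin{enumerate}
\item The maps that are not injective on the fibre at a given point of
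$\pr{1}$ have codimension at least $2$.
\item The maps that are not injective as maps of sheaves have codimension at
least $k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The diagonal entries and the last row of the matrix can take arbitrary
values at the point. So killing a vector with exactly $p$ nonzero coordinates
imposes at least $p+1$ conditions. Up to scalars, such vectors depend on $p-1$
parameters.

2. Write $\chi(-,-)=\dim\Hom-\dim\Ext^1$. Consider the maps whose image is
isomorphic to a fixed bundle $\gV$ of rank $\tau-p$, where $p\geq1$. Finitely
many $\gV$ occur. As $\gV$ is a quotient of one balanced bundle and a subsheaf
of the other,
\[ \Ext^1(\gM,\gV)=\Ext^1(\gV,\gM')=0. \]
The automorphism group of $\gV$ has dimension at least $\chi(\gV,\gV)$, and it
acts freely on the factorizations of a map through $\gV$. So these maps form a
set of codimension at least
\[ \chi(\gM,\gM')-\chi(\gM,\gV)-\chi(\gV,\gM')+\chi(\gV,\gV)=\chi(\gN,\gN'), \]
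where $\gN$ and $\gN'$ are the kernel and cokernel of one of them. These have
ranks $p$ and $p+1$. Also $\chi(\gN)\leq ph$ and
$\chi(\gN')=\chi(\gN)+r-\tau$. By Riemann--Roch and \eqref{room},
\begin{align*}
\chi(\gN,\gN')&=p(r-\tau+p+1)-\chi(\gN)\\
&\geq p(r-\tau-h+p+1)\geq k-1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the existence part of the Theorem]
Let $t_0,t_1$ be coordinates on $\pr{1}$. Put $u=x_0t_1-x_1t_0$ and
$\Xi=\sum_{i=0}^kx_i\xi_i$, with general $\xi_i\in\Hom(\gM,\gM')$. At each
point of $\pr{k}$ we get a complex
\[ H^0(\gM)\avb{(u,\,\Xi)}H^0(\gM(1))\oplus H^0(\gM')
\avb{(\Xi,\,-u)}H^0(\gM'(1)). \]
Its maps are linear in $x$, and its terms have dimensions $n$, $2n+r$ and
$n+r+1$. Let $\beta$ and $\alpha$ be the transposes of the two maps. At a
fixed point $x$, the map $\Xi$ runs linearly through $\Hom(\gM,\gM')$ as the
$\xi_i$ vary. So a condition of codimension $q$ on $\Xi$ holds, for general
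$\xi_i$, only in codimension at least $q$ on a given subvariety of $\pr{k}$.

Where $(x_0,x_1)\neq0$, the first map is injective because $u\neq0$. Since
$H^1(\gM)=H^1(\gM')=0$, the middle homology is the kernel of $\Xi$ on the fibre
at the zero of $u$. By part 1 of Lemma \ref{line}, it vanishes outside a set of
codimension at least $2$.

The subspace $x_0=x_1=0$ has dimension $k-2$. By part 2 of Lemma \ref{line},
$\Xi$ is an injective map of sheaves at each of its points, so the first map is
injective there too. The middle homology is nonzero there, because
$h^0(\gM')>h^0(\gM)$. Thus $\beta$ is surjective, and $\alpha$ degenerates in
codimension exactly $2$.
\end{proof}

\end{document}
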